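\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Spin mixing and the semiclassical form factor\\ for chaotic Dirac-Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Semiclassical theories of the spectral form factor for particles with spin 1/2 assume that the skew product of the translational and the spin dynamics is mixing. We prove this property for Dirac-Hamiltonians on compact three-manifolds. Under an explicit curvature condition, the skew product is mixing if and only if the particle is massive and the electric field does not vanish identically. On a negatively curved manifold the condition holds for arbitrary smooth electromagnetic potentials at all sufficiently high energies. Without any curvature condition, a hyperbolic energy shell of a massive particle generically has a mixing skew product. We conclude that generically the diagonal form factor has the slope predicted by random matrix theory, whereas the slope is doubled when mass or electric field vanish. The same holds for the exact form factor, averaged over $\hbar$, when the semiclassical limit is taken before the long-time limit.
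\end{abstract}

\section{Introduction}
\label{sec1}

According to the conjecture of Bohigas, Giannoni and Schmit \cite{BGS}, the eigenvalues of a generic quantum system with a chaotic classical limit are locally correlated like those of large random matrices. For a particle with spin 1/2 the relevant ensemble is the Gaussian symplectic ensemble (GSE) if time reversal is a symmetry, and the Gaussian unitary ensemble (GUE) if it is not. For systems without spin Berry \cite{Ber} obtained the initial slope of the two-point form factor from the trace formula, the diagonal approximation and the sum rule of Hannay and Ozorio de Almeida \cite{HOdA}. Bolte and Keppeler \cite{BK} extended this to Dirac- and Pauli-Hamiltonians. In addition to hyperbolicity and to generic conditions on the periods, they had to assume that the skew product of the translational and the spin dynamics is mixing.

The semiclassical theory has since been carried to the first off-diagonal term \cite{Heu}, to all orders \cite{MHBHA} and beyond the Heisenberg-time \cite{Bra}; for graphs see \cite{BH}. All of these works take the equidistribution of the spin rotations as an input, and so do the quantum ergodicity theorems of \cite{BG}. This assumption is not harmless. In the Dirac equation the spin precession is dictated by the same fields as the trajectories, and it can possess conserved quantities however chaotic the trajectories are. Rigorous results on spectral fluctuations have instead been obtained for random operators. Marklof and Monk \cite{MM} found the GSE variance for Dirac operators on random hyperbolic surfaces of large genus. Moy treated random covers \cite{Moy1} and, up to times of order $|\log\hbar|$, scalar operators with an $\hbar$-dependent random perturbation \cite{Moy2}.

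Our aim in this paper is to remove the mixing assumption from the result of \cite{BK}, for individual Hamiltonians with fixed fields. When the Jacobi metric has negative curvature that dominates the magnetic field, we determine all conserved quantities of the classical spin. Helicity turns out to be the only candidate, and for a massive particle any electric field destroys it. The field may be arbitrarily weak and may be confined to an arbitrarily small region. For general hyperbolic energy shells we show that mixing is generic within the class of Dirac-Hamiltonians. We also prove the generic property of the periodic orbits that is needed for the form factor, and in an iterated limit we dispense with the diagonal approximation.

Our approach comes from the theory of frame flows \cite{Bri,BrGr}, whose relevance to the free Dirac operator was shown in \cite{JS}. Ceki\'c, Lefeuvre, Moroianu and Semmelmann \cite{CLMS,CL} prove ergodicity by observing that an invariant section is a polynomial in the velocity \cite{GPSU}, and by then excluding its leading coefficient. They require pinched curvature or bundles whose rank is small compared with the dimension. We follow the same plan with two further ingredients. The first is a spinor calculation, special to three dimensions, which needs neither pinching nor a bound on the spin-orbit coupling. The second is an extension of the polynomiality theorem of \cite{GPSU} to trajectories bent by a magnetic field. For related work on tensor tomography and frame flows in magnetic fields see \cite{Bea}.

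The plan of the paper is the following. Section \ref{sec2} introduces the Hamiltonians, the form factor and the trace formula. In section \ref{sec3} we reduce mixing to the absence of conserved quantities and bring the spin precession into a normal form. The conserved quantities are determined in section \ref{sec4}, and the form factor is evaluated in section \ref{sec5}. Precise statements of our results are collected in section \ref{sec6}. Two appendices contain the polynomiality theorem and the generic properties.

\section{The form factor for Dirac-Hamiltonians on compact manifolds}
\label{sec2}

If a Hamiltonian is convex in the momenta, a compact energy shell can only be uniformly hyperbolic when it projects onto the entire configuration space \cite{PP}. We therefore work on a closed, connected, oriented three-manifold $M$ with a Riemannian metric $g$ and a spin structure. In units where $c=e=1$ the Dirac-Hamiltonian with mass $m\geq0$ and smooth potentials $\varphi$ and $A$ reads
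\begin{equation}
\label{dirac}
\hat H=\begin{pmatrix}\varphi+m&\hat D\\ \hat D&\varphi-m\end{pmatrix},
\qquad \hat D=\bsig\cdot(-\rmi\hbar\nabla-A)\ .
\end{equation}
Its spectrum $\{E_k\}$ is discrete. We denote the fields by $\cE=-\nabla\varphi$ and $B=\operatorname{curl}A$, and the kinetic momentum by $\bpi$. We fix an energy $E$ and put
\begin{equation}
\varepsilon(x):=E-\varphi(x)\ ,\qquad p(x):=\sqrt{\varepsilon(x)^2-m^2}\ .
\end{equation}
Two assumptions are made throughout.
\begin{enumerate}
\item[(i)] $E>m+\max\varphi$. Then only the classical Hamiltonian $\varphi+\sqrt{\bpi^2+m^2}$ contributes, and its energy shell $\Sigma=\{|\bpi|=p(x)\}$ is a sphere bundle over $M$. We write its points as $(x,v)$ with $v=\bpi/p$.
\item[(ii)] The Hamiltonian flow $\Phi^t$ is hyperbolic on all of $\Sigma$, i.e., it is an Anosov flow.
\end{enumerate}

Let $\eta$ be real and even, with $\int\eta^2=2\pi$, and let $\hat\eta(t)=\int\eta(y)\rme^{\rmi yt}\,\rmd y$ be smooth and supported in $(-a,a)$. For $\tau>0$ the regularized form factor of \cite{BK} is
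\begin{equation}
\label{ff}
K_2(\tau)=\frac{|Z(\tau T_H)|^2}{T_H}\ ,\qquad
Z(t):=\sum_k\eta\Big(\frac{E_k-E}{\hbar}\Big)\,\rme^{-\rmi t(E_k-E)/\hbar}\ ,
\end{equation}
where $T_H=2\pi\hbar\bar d(E)$ is the Heisenberg-time and $\bar d$ the mean spectral density. If $A=0$ the eigenvalues show Kramers' degeneracy, whose removal leads to $\widetilde K_2(\tau)=\frac12K_2(\frac\tau2)$. For small $\tau$ the GUE predicts $K_2\sim\tau$ and the GSE predicts $\widetilde K_2\sim\tau/2$. Both predictions can be written as
\begin{equation}
\label{rmt}
K_2(\tau)\sim\bar g\,\tau\ ,
\end{equation}
with $\bar g=2$ if $A=0$ and $\bar g=1$ if time reversal invariance is broken.

For $t$ in a compact subset of $(a,\infty)$ the trace formula for the Dirac equation \cite{BK98,BK99} yields
\begin{equation}
\label{tf}
\begin{split}
Z(t)&=\frac1{2\pi}\sum_\gamma\sum_{r\geq1}T_\gamma\,\hat\eta(rT_\gamma-t)\,\mathcal A_{\gamma,r}+\mathrm O(\hbar)\ ,\\
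\mathcal A_{\gamma,r}&=\frac{\tr d_\gamma^{\,r}}{|\det(\mathbb M_\gamma^r-1)|^{1/2}}\,
\rme^{\rmi r(S_\gamma/\hbar-\pi\mu_\gamma/2)}\ .
\end{split}
\end{equation}
The sum is finite. Here $\gamma$ is a primitive periodic orbit with period $T_\gamma$, action $S_\gamma$, Maslov index $\mu_\gamma$ and monodromy matrix $\mathbb M_\gamma$, and $d_\gamma\in\mathrm{SU}(2)$ is the spin transport around $\gamma$. In \cite{BK99} this formula is derived on $\mathbb R^3$, by a WKB construction for bounded times and the method of stationary phase. Both steps are local in phase space and apply equally on $M$. Only the transport equation has to be recomputed.

To this end we eliminate the lower component from $\hat H\psi=E\psi$. The upper component $\xi$ solves $\hat D(\varepsilon+m)^{-1}\hat D\xi=(\varepsilon-m)\xi$, that is,
\begin{equation}
\hat D^2\xi+\frac{\rmi\hbar}{\varepsilon+m}\,(\bsig\cdot\cE)\,\hat D\xi=p^2\xi\ .
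\end{equation}
By the Lichnerowicz formula $\hat D^2=(-\rmi\hbar\nabla-A)^2-\hbar\,\bsig\cdot B+\mathrm O(\hbar^2)$. The ansatz $\xi=\sqrt{\varepsilon+m}\,\xi_0\,\rme^{\rmi S/\hbar}$, with $\bpi=\nabla S-A$, gives $|\bpi|=p$ and in the next order
\begin{equation}
\label{bmt}
\nabla_t\xi_0+\frac{\operatorname{div}\bpi}{2\varepsilon}\,\xi_0+\frac\rmi2\,\bsig\cdot\Omega\,\xi_0=0\ ,\qquad
\Omega=-\frac1\varepsilon\Big(B+\frac{\cE\times\bpi}{\varepsilon+m}\Big)\ ,
\end{equation}
where $\nabla_t$ is the covariant derivative along $\dot x=\bpi/\varepsilon$. The real divergence term produces the usual stability amplitude. The remaining terms define the spin transport $d$, under which a classical spin $s\in S^2$ obeys the equation of Thomas precession, $\nabla_ts=\Omega\times s$.

\section{The skew product of translational and spin dynamics}
\label{sec3}

The spinor bundle of a three-manifold is trivial. As in \cite{BK} the skew product is therefore a flow on $\Sigma\times\mathrm{SU}(2)$,
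\begin{equation}
Y^t(\theta,h)=\big(\Phi^t\theta,\,d(\theta,t)\,h\big)\ ,
\end{equation}
which preserves the product of Liouville and Haar measure. By the Peter--Weyl theorem its generator splits into anti-hermitian operators $L_j$, $j=0,\frac12,1,\dots$, acting on functions on $\Sigma$ with values in the spin-$j$ representation $V_j$. We use the following facts about volume preserving Anosov flows, for which we refer to \cite{Lef}.
\begin{enumerate}
\item[(a)] Square integrable eigenfunctions of $L_j$ are smooth.
\item[(b)] $\Phi^t$ is ergodic, and it is mixing unless $L_0$ has a non-zero eigenvalue.
\item[(c)] If $\Phi^t$ is mixing and $Y^t$ is ergodic, then $Y^t$ is mixing, because SU(2) is semisimple.
\end{enumerate}

In our situation $\Phi^t$ is always mixing. Indeed, let $L_0u=\rmi\nu u$. By ergodicity we can take $|u|=1$, so that $-\rmi\,\rmd u/u$ is a closed one-form with the value $\nu$ on the Hamiltonian vector field. Since the fibres of $\Sigma$ are two-spheres, this form is cohomologous to the pull-back of a one-form $\beta$ on $M$. Hence $\nu$ is the Liouville average of $\beta(\dot x)$, which vanishes because $\beta(\dot x)$ is odd in $v$.

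Next let $u$ be an eigenfunction of some $L_j$ with $j\geq\frac12$. Then $uu^\dagger$ is an invariant function with values in $V_j\otimes V_j^*=V_0\oplus V_1\oplus\dots\oplus V_{2j}$. Having rank one, it does not lie in $V_0$. Together with (c) this shows that
\begin{equation}
\label{crit}
\begin{split}
Y^t\text{ is mixing}\quad&\Longleftrightarrow\quad\ker L_j=0\ \text{ for }j=1,2,3,\dots\\
&\Longleftrightarrow\quad\text{no $L_j$ with $j\geq\tfrac12$ has an eigenvalue}\ .
\end{split}
\end{equation}
For integer $j$ an element of $\ker L_j$ is a smooth function $F(x,v,s)$ that is a spherical harmonic of degree $j$ in $s$ and is constant along the classical motion. We call it a \emph{conserved quantity of degree $j$}.

Conserved quantities do not depend on how the trajectories are parametrized. We may thus pass to the Jacobi metric $g_E=p^2g$ and to its arc length $\ell$, with $\rmd\ell=(p^2/\varepsilon)\,\rmd t$. Orthonormal frames of $g$ and $g_E$ are identified by scaling, and the components of $v$ and $s$ are kept fixed. The change of the Levi-Civita connection then adds $\nabla\log p\times\dot x=\cE\times\bpi/p^2$ to every angular velocity. With respect to $g$ the Lorentz force turns $v$ with angular velocity $-B/\varepsilon-\cE\times\bpi/p^2$. With respect to $g_E$ the angular velocities of $v$ and $s$ are therefore
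\begin{equation}
-\frac B\varepsilon\qquad\text{and}\qquad
\Omega+\frac{\cE\times\bpi}{p^2}=-\frac B\varepsilon+\frac{m}{\varepsilon p^2}\,\cE\times\bpi\ ,
\end{equation}
respectively. Multiplication by $\varepsilon/p^2$ gives the normal form
\begin{equation}
\label{normal}
\frac{\rmd x}{\rmd\ell}=v\ ,\qquad \nabla_\ell v=b\times v\ ,\qquad
\nabla_\ell s=(b+z+\nabla f\times v)\times s\ ,
\end{equation}
in which all operations refer to $g_E$ and, in orthonormal components,
\begin{equation}
\label{diracf}
b=-\frac B{p^2}\ ,\qquad z=0\ ,\qquad f=\frac12\log\frac{\varepsilon-m}{\varepsilon+m}\ .
\end{equation}
The vector field $b$ is minus the curl of $A$ with respect to $g_E$. The function $f$ is constant precisely when $m\cE\equiv0$.

We have included a vector field $z$ in order to cover the Pauli-Hamiltonians with symbol
\begin{equation}
\label{pauli}
\frac{\bpi^2}{2m}+\varphi+\frac\hbar2\,\bsig\cdot\big(C(x)+\alpha\,\nabla\varphi\times\bpi\big)\ ,\qquad\alpha\in\mathbb R\ ,
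\end{equation}
at energies $E>\max\varphi$. With $p^2=2m(E-\varphi)$ and $\rmd\ell=(p^2/m)\,\rmd t$ the same calculation leads to (\ref{normal}) with
\begin{equation}
\label{paulif}
b=-\frac B{p^2}\ ,\qquad z=\frac{mC+B}{p^2}\ ,\qquad f=m\alpha\varphi+\log p\ .
\end{equation}
Here $f$ is a strictly concave function of $\varphi$, and hence is constant only if $\varphi$ is.

\section{Conserved quantities of the classical spin}
\label{sec4}

In this section all geometric notions refer to $g_E$. Let $b_0:=\max|b|$ and $b_1:=\max_{|v|=1}|\nabla_vb|$. We suppose that the sectional curvatures of $g_E$ do not exceed $-\kappa$, where
\begin{equation}
\label{curv}
\kappa>4b_0^2+2b_1\ .
\end{equation}
This is stronger than the conditions under which a magnetic flow is known to be Anosov \cite{Gou,Woj}, so that assumption (ii) is automatic. For $B=0$ it only requires $g_E$ to be negatively curved. If $g$ is negatively curved and the potentials are arbitrary, (\ref{curv}) holds for all sufficiently large $E$: since $p/E\to1$ with all derivatives, $\kappa$ is of order $E^{-2}$, whereas $b_0^2=\mathrm O(E^{-4})$ and $b_1=\mathrm O(E^{-3})$. No restriction is placed on $z$ and $f$.

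We fix an integer $j\geq1$. The generator of (\ref{normal}) is $X+G$, where
\begin{equation}
\label{XG}
\begin{split}
X&=\nabla_v+\big((\nabla f\times v)\times s\big)\cdot\partial_s\ ,\\
G&=(b\times v)\cdot\partial_v+\big((b+z)\times s\big)\cdot\partial_s\ ,
\end{split}
\end{equation}
and $\nabla_v$ differentiates along geodesics with $v$ and $s$ parallel. We expand a conserved quantity of degree $j$ as $F=\sum_{k\geq0}F_k$, where $F_k$ is a spherical harmonic of degree $k$ in $v$. The operator $G$ preserves $k$, and $X=X_++X_-$, where $X_\pm$ changes $k$ by $\pm1$. In appendix \ref{appA} we derive two consequences of (\ref{curv}).
\begin{enumerate}
\item[(A1)] Only finitely many $F_k$ are different from zero.
\item[(A2)] If a scalar function $P(x,v)$ is a spherical harmonic of degree $n\geq1$ in $v$, and the component of degree $n+1$ of $\nabla_vP$ vanishes, then $P=0$.
\end{enumerate}

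At each point $x$ we further decompose functions of $v$ and $s$ according to their total angular momentum $J$ under simultaneous rotations of both vectors. For $F_k$ one has $|k-j|\leq J\leq k+j$. The main step is to show that $X_+$ always raises the largest value of $J$, unless this value is zero:
\begin{quote}
\emph{Let $U\not\equiv0$ be smooth and of degrees $k$ in $v$ and $j$ in $s$, and let $n$ be the largest $J$ that occurs in $U$ anywhere on $M$. If $n\geq1$, then $X_+U$ has a non-zero component with $J=n+1$.}
\end{quote}

To see this we extend $U$ to a homogeneous harmonic polynomial in $v$ and in $s$, and evaluate it on complex null vectors. These are parametrized by two-component spinors through the quadratic, SU(2)-equivariant map $\lambda\mapsto\zeta(\lambda)$, $\zeta\cdot\zeta=0$. Substituting $\zeta(\lambda)$ identifies harmonic polynomials of degree $k$ with binary forms of degree $2k$. With $v=\zeta(\lambda)$ and $s=\zeta(\mu)$, $U$ thus becomes a form of degrees $2k$ in $\lambda$ and $2j$ in $\mu$. Setting $\mu=\lambda$ picks out the component with $J=k+j$, and the kernel of this operation consists of the multiples of the invariant $[\lambda,\mu]=\lambda_1\mu_2-\lambda_2\mu_1$. By iteration, the forms that only contain $J\leq k+j-r$ are the multiples of $[\lambda,\mu]^r$. Hence, with $r=k+j-n$,
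\begin{equation}
U=[\lambda,\mu]^r\,U'(x;\lambda,\mu)\ ,\qquad P(x;\lambda):=U'(x;\lambda,\lambda)\not\equiv0\ ,
\end{equation}
where $U'$ is smooth in $x$ and $P$ has degree $2n$ in $\lambda$.

As a homogeneous polynomial in $v$, $XU$ equals $X_+U+(v\cdot v)X_-U$. On the null cone $X_+U$ is therefore obtained by inserting $v=\zeta=\zeta(\lambda)$ into (\ref{XG}). The derivative $\nabla_\zeta$ commutes with the factor $[\lambda,\mu]$, which is parallel. The second term of $X$ generates a complex rotation of $s$ about the axis $\nabla f\times\zeta$. It acts as $(R\mu)\cdot\partial_\mu$ with a traceless matrix $R$ that does not depend on $\mu$. Since $\zeta$ is null, it is an eigenvector of this rotation,
\begin{equation}
(\nabla f\times\zeta)\times\zeta=\vartheta\,\zeta\ ,\qquad\vartheta:=\zeta\cdot\nabla f\ ,
\end{equation}
and so $R\lambda=\frac12\vartheta\lambda$. It follows that $[\lambda,R\mu]=-[R\lambda,\mu]=-\frac12\vartheta[\lambda,\mu]$. Moreover, by Euler's identity $(R\mu)\cdot\partial_\mu U'$ equals $\frac12\vartheta(2j-r)P$ at $\mu=\lambda$. Altogether $X_+U=[\lambda,\mu]^r\,U''$ with
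\begin{equation}
\label{top}
U''(x;\lambda,\lambda)=\nabla_\zeta P+(j-r)\,\vartheta\,P
=\rme^{-(j-r)f}\,\nabla_\zeta\big(\rme^{(j-r)f}P\big)\ .
\end{equation}
The left-hand side represents the component of $X_+U$ with $J=n+1$. If it vanished identically, the scalar harmonic of degree $n$ corresponding to $\rme^{(j-r)f}P$ would vanish by (A2). This contradicts $P\not\equiv0$ and proves the claim. Note that the last step of (\ref{top}) relies on the spin-orbit field in (\ref{normal}) being a gradient.

We now return to the conserved quantity $F$. The value $J=0$ only occurs for $k=j$, and the corresponding part of $F$ is $\chi(x)P_j(v\cdot s)$, with a smooth function $\chi$ and the Legendre polynomial $P_j$. Since $b$ rotates $v$ and $s$ together,
\begin{equation}
\label{legendre}
(X+G)\,\chi P_j=(v\cdot\nabla\chi)\,P_j(v\cdot s)
+\chi\,P_j'(v\cdot s)\;s\cdot\big(v\times(z+\nabla f\times v)\big)\ .
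\end{equation}
The right-hand side depends linearly and covariantly on the vectors $\nabla\chi$, $\chi z$ and $\chi\nabla f$, so it has $J=1$. The same is then true for $(X+G)F'$, where $F':=F-\chi P_j$.

Suppose that $F'\not\equiv0$. By (A1) it has a non-zero component $U=F'_k$ of highest degree, and $X_+U$ is the component of degree $k+1$ of $(X+G)F'$. Thus $X_+U$ only contains $J=1$. On the other hand $U$ has no part with $J=0$, so that $n\geq1$ and $X_+U$ contains $J=n+1\geq2$. This contradiction shows that
\begin{equation}
F=\chi(x)\,P_j(v\cdot s)\ ,
\end{equation}
and that (\ref{legendre}) vanishes. Choosing $s=v$ we find that $\chi$ is constant. If $\chi\neq0$, then $v\times(z+\nabla f\times v)=0$ for all $x$ and $v$. The parts that are odd and even in $v$ vanish separately, which forces $z\equiv0$ and $\nabla f\equiv0$.

In view of (\ref{crit}) we have proved the following alternative. \emph{Under the condition (\ref{curv}) the skew product is mixing unless $z\equiv0$ and $f$ is constant. In that case the helicity $v\cdot s$ is conserved, and the conserved quantities of degree $j$ are the multiples of $P_j(v\cdot s)$.}

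\section{Periodic-orbit sums and the semiclassical form factor}
\label{sec5}

We now drop (\ref{curv}) and consider two cases, to which we assign a number $N$:
\begin{equation}
\label{N}
N:=\begin{cases}1&\text{if $Y^t$ is mixing}\ ,\\ 2&\text{if $z\equiv0$ and $f$ is constant}\ .\end{cases}
\end{equation}
The weight $(\tr d)^2$ is the character of $V_0\oplus V_1$. In both cases the only eigenvalue of $L_0\oplus L_1$ is zero, and its multiplicity is $N$. In the first case this follows from section \ref{sec3}. In the second case we adapt the topological argument of \cite{BrGr}. Spin transport then preserves the splitting of a complex vector into its part along $v$ and its parts $u_\pm$ with $v\times u_\pm=\pm\rmi u_\pm$. For an eigenfunction of $L_1$ the moduli $|u_\pm|$ are constant by ergodicity. They must vanish, since otherwise $\re u_\pm$ would be a vector field without zeros on the sphere of directions. What remains is $v$ times an eigenfunction of $L_0$, i.e., a constant multiple of $v$.

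Consider now the positive measure
\begin{equation}
\rho:=\sum_\gamma\sum_{r\geq1}T_\gamma\,|\mathcal A_{\gamma,r}|^2\,\delta_{rT_\gamma}\ .
\end{equation}
Its Laplace transform $\int\rme^{-wt}\,\rmd\rho(t)$ continues meromorphically to $\mathbb C$. The poles are simple and lie at the Pollicott--Ruelle resonances of $L_0\oplus L_1$, and the residues are the multiplicities, see \cite{DZ} and, for general vector bundles, \cite[theorem 4]{DG}. As the transport is unitary, there are no resonances with $\re w>0$, and those on the imaginary axis are the $L^2$-eigenvalues, with the same multiplicities \cite[section 2.2]{Lef}. Hence the Laplace transform minus $N/w$ is holomorphic in a neighbourhood of $\re w\geq0$. By Landau's theorem the integral converges for $\re w>0$, and the Wiener--Ikehara theorem yields $\int_0^T\rme^t\,\rmd\rho(t)\sim N\rme^T$. After an integration by parts this means that $\int\psi(t'-t)\,\rmd\rho(t')\to N\int\psi$ as $t\to\infty$, for every $\psi\in C_0^\infty(\mathbb R)$.

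Repetitions are negligible. Up to uniformly bounded factors $|\det(\mathbb M_\gamma^r-1)|$ equals $\Lambda_\gamma^r$, where the expansion factor satisfies $\Lambda_\gamma\geq\rme^{cT_\gamma}$ with some $c>0$. For $r\geq2$ one has $\Lambda_\gamma^{-r}\leq\Lambda_\gamma^{-1}\rme^{-crT_\gamma/2}$. The above argument, applied to $L_0$ alone, gives $\sum_{T_\gamma\leq t}T_\gamma/\Lambda_\gamma=\mathrm O(t)$. The terms with $r\geq2$ therefore contribute $\mathrm O(t\,\rme^{-ct/2})$, and we obtain the sum rule
\begin{equation}
\label{sumrule}
\lim_{t\to\infty}\sum_\gamma\frac{T_\gamma\,(\tr d_\gamma)^2}{|\det(\mathbb M_\gamma-1)|}\,\psi(T_\gamma-t)
=N\int_{\mathbb R}\psi(t')\,\rmd t'\ .
\end{equation}
It holds in windows of fixed length. The Tauberian theorem here takes the place of the differentiation of an asymptotic relation in \cite{BK}.

If $A=0$, every orbit has a distinct time reversed partner. The two spin transports are inverse to each other, and the amplitudes $\mathcal A_{\gamma,r}$ agree \cite{BK}. We say that the system has \emph{independent actions} if the $S_\gamma$ are linearly independent over $\mathbb Q$, where for $A=0$ only one orbit of each pair is counted. This is shown to be generic in appendix \ref{appB}, and we assume it for the rest of the section. Each value of $rS_\gamma$ then occurs exactly $\bar g$ times. The diagonal form factor, which collects the pairs of orbits with equal actions, is thus
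\begin{equation}
\label{diag}
K_2^{diag}(\tau)=\frac{\bar g}{T_H^2}\sum_\gamma\sum_{r\geq1}T_\gamma^2\,|\mathcal A_{\gamma,r}|^2\,
\delta\Big(\tau-\frac{rT_\gamma}{T_H}\Big)\sim N\bar g\,\tau\ .
\end{equation}
By (\ref{sumrule}) the asymptotics holds whenever $\tau T_H\to\infty$, after smearing over an interval of length proportional to $1/T_H$.

We finally turn to the exact form factor (\ref{ff}). For a function $\mathcal F$ of $\hbar$ we define the semiclassical mean
\begin{equation}
\label{mean}
\langle\mathcal F\rangle:=\lim_{y_0\to\infty}\frac1{y_0}\int_{y_0}^{2y_0}\mathcal F\big|_{\hbar=1/y}\ \rmd y\ .
\end{equation}
The remainder in (\ref{tf}) does not contribute to the means below. By the Kronecker--Weyl theorem these can be computed as if the phases $\rme^{\rmi S_\gamma/\hbar}$, one for each class of $\bar g$ orbits, were independent and uniformly distributed. Let $Z_1$ and $Z_2$ be the parts of the sum in (\ref{tf}) with $r=1$ and $r\geq2$. Then $\langle|Z_2(t)|^2\rangle=\mathrm O(t^2\rme^{-ct/2})$. Since $\int\hat\eta^2=4\pi^2$, (\ref{sumrule}) gives
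\begin{equation}
\label{second}
\langle|Z_1(t)|^2\rangle=\frac{\bar g}{4\pi^2}\sum_\gamma T_\gamma^2\,|\mathcal A_{\gamma,1}|^2\,\hat\eta(T_\gamma-t)^2\sim N\bar g\,t\ .
\end{equation}
With $\tau=t/T_H$ one has $K_2(\tau)/\tau=|Z(t)|^2/t$, and hence
\begin{equation}
\label{exact}
\lim_{t\to\infty}\Big\langle\frac{K_2(\tau)}\tau\Big\rangle=N\bar g\ .
\end{equation}

Once the form factor is integrated against a test function $\phi\in C_0^\infty(0,\infty)$, its fluctuations in $\hbar$ disappear as well. Being a sum of terms with independent uniform phases, $Z_1$ satisfies $\langle|Z_1|^4\rangle\leq2\langle|Z_1|^2\rangle^2$. Furthermore, $Z_1(t')$ and $Z_1(t'')$ are independent if $|t'-t''|>2a$, as they involve different orbits. The variance of $t^{-1}\int\phi(u)|Z_1(ut)|^2\,\rmd u$ is therefore $\mathrm O(1/t)$. Its mean follows from (\ref{second}), and $Z_2$ is removed by the Cauchy--Schwarz inequality. Thus, again with $\tau=t/T_H$,
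\begin{equation}
\label{selfav}
\lim_{t\to\infty}\Big\langle\,\Big|\int_0^\infty\phi(u)\Big(\frac{K_2(u\tau)}\tau-N\bar g\,u\Big)\rmd u\,\Big|\,\Big\rangle=0\ .
\end{equation}

\section{Summary and conclusions}
\label{sec6}

For the Dirac-Hamiltonian (\ref{dirac}) at an energy $E>m+\max\varphi$ we have obtained the following results.
\begin{enumerate}
\item[(I)] \emph{If the curvature condition (\ref{curv}) holds, the skew product is mixing if and only if $m>0$ and $\varphi$ is not constant. Otherwise helicity is conserved. On a negatively curved manifold this applies to arbitrary smooth potentials at all sufficiently large energies} (sections \ref{sec3} and \ref{sec4}).
\item[(II)] \emph{Let $m>0$. Among all smooth $(g,\varphi,A)$ with an Anosov energy shell, the skew product is mixing on an open and dense set, and the actions are independent on a residual set. The same is true within the class $A=0$. The statement about the actions also holds for each fixed $\varphi$ and $m\geq0$} (appendix \ref{appB}).
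\item[(III)] \emph{Let the energy shell be Anosov and the actions be independent. Then the diagonal form factor obeys (\ref{diag}), and the exact form factor obeys (\ref{exact}) and (\ref{selfav}), with $N=1$ if the skew product is mixing and $N=2$ if $m\cE\equiv0$} (section \ref{sec5}).
\end{enumerate}
By (\ref{paulif}), the analogue of (I) for the Pauli-Hamiltonians (\ref{pauli}) is that the skew product is mixing unless $\varphi$ is constant and $C=-B/m$, which is the Zeeman coupling with gyromagnetic factor two.

Statements (II) and (III) show that for a generic massive Dirac-Hamiltonian hyperbolicity alone implies the random matrix slope (\ref{rmt}). This is $\widetilde K_2\sim\tau/2$ as in the GSE when $A=0$, and $K_2\sim\tau$ as in the GUE otherwise. No assumption on the spin dynamics remains. Under the condition (\ref{curv}), statement (I) identifies the exceptions to mixing exactly. For these the slope is twice as large, as one expects for a superposition of two independent spectra, one for each helicity.

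We stress that in (\ref{exact}) and (\ref{selfav}) the limit $\hbar\to0$ is taken at fixed $t=\tau T_H$. We have not proved the BGS-conjecture at any fixed $\tau>0$. For the expansions of \cite{Heu,MHBHA,Bra}, which concern that regime, our results supply the ergodic hypothesis on the spin but do not justify the selection of orbit pairs. Whether (I) holds for every Anosov energy shell remains open.

\appendix

\section{Finiteness of the expansion in spherical harmonics}
\label{appA}

Here we prove (A1) and (A2). The functions of degree $j$ in $s$ form a hermitian vector bundle over $M$. Since $\nabla f\times v$ is linear in $v$, the operator $X$ in (\ref{XG}) is the derivative along the geodesic flow of $g_E$ with respect to a unitary connection on this bundle. Norms and scalar products are those of $L^2$ on the unit sphere bundle of $g_E$. Then $X_+^\dagger=-X_-$ and $G^\dagger=-G$.

Let $\nabla^V$ be the gradient on the sphere of directions, and $\nabla^H$ the part of the covariant $x$-gradient that is orthogonal to $v$. From \cite[section 3]{GPSU} we take the relation $[X,\nabla^V]=-\nabla^H$ and the Pestov identity. For $u$ of degree $k$ in $v$, and in three dimensions, the latter reads
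\begin{equation}
\label{pestov}
(2k+2)\|X_+u\|^2-2k\|X_-u\|^2=\|\nabla^Hu\|^2-(\mathcal R\nabla^Vu,\nabla^Vu)-(\mathcal Bu,\nabla^Vu)\ .
\end{equation}
Here $\mathcal R\leq-\kappa$ is the curvature operator on vectors orthogonal to $v$, and $\mathcal B$ is a bounded multiplication operator given by the curvature of the connection. Moreover, $\|\nabla^Vu\|^2=k(k+1)\|u\|^2$. For scalar functions $\mathcal B=0$, so that $X_+u=0$ and $k\geq1$ imply $u=0$. This is (A2), the known absence of conformal Killing tensors in negative curvature \cite{DS}.

Now let $F$ be smooth with $(X+G)F=0$, i.e.,
\begin{equation}
\label{rec}
X_+F_{k-1}+GF_k+X_-F_{k+1}=0\ .
\end{equation}
We introduce the rapidly decreasing sequences
\begin{equation}
\begin{gathered}
a_k^\pm:=\|X_\pm F_k\|^2\ ,\qquad c_k:=\re(X_+F_{k-1},X_-F_{k+1})\ ,\\
h_k:=\|\nabla^HF_k\|\ ,\qquad y_k:=\sqrt{k(k+1)}\,\|F_k\|\ .
\end{gathered}
\end{equation}
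In these terms (\ref{pestov}) implies
\begin{equation}
\label{W}
W_k:=(k+1)a_k^+-k\,a_k^-\geq\tfrac12h_k^2+\tfrac12\big(\kappa-\mathrm O(1/k)\big)\,y_k^2\ .
\end{equation}
For $b=0$ the operator $G$ is bounded, which is the case treated in \cite{GPSU}. In general one only has
\begin{equation}
\label{Gbound}
\|GF_k\|\leq\big(b_0+\mathrm O(1/k)\big)\,y_k\ ,
\end{equation}
and we need the commutator. Up to a bounded multiplication operator $[X,G]$ equals $((\nabla_vb)\times v)\cdot\nabla^V-(b\times v)\cdot\nabla^H$. Hence $e_k:=\re([X,G]F_k,F_{k+1})$ satisfies
\begin{equation}
\label{ebound}
k|e_k|\leq y_{k+1}\Big(b_0h_k+\big(b_1+\mathrm O(1/k)\big)y_k\Big)\ .
\end{equation}
On the other hand $e_k=-\re(GF_k,X_-F_{k+1})+\re(X_+F_k,GF_{k+1})$. Inserting (\ref{rec}) here and in $\|GF_k\|^2$ gives the two identities
\begin{equation}
\label{ident}
c_k-c_{k+1}=a_k^+-a_{k+1}^-+e_k\ ,\qquad
2c_k=\|GF_k\|^2-a_{k-1}^+-a_{k+1}^-\ .
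\end{equation}

We claim that
\begin{equation}
Q_k:=(k-1)\,c_k-\frac k2\,(a_k^++a_k^-)-\frac12\,a_{k-1}^+
\end{equation}
is eventually non-increasing. Writing $(k-1)c_k-kc_{k+1}=k(c_k-c_{k+1})-c_k$ and using (\ref{ident}) one finds
\begin{equation}
Q_k-Q_{k+1}=\tfrac12W_k+\tfrac12\big[(k+1)a_{k+1}^+-(k-2)a_{k+1}^-\big]+ke_k-\tfrac12\|GF_k\|^2\ .
\end{equation}
The square bracket is at least $\frac{k+1}{k+2}W_{k+1}$. We insert (\ref{W})--(\ref{ebound}) and use $b_0h_ky_{k+1}\leq\frac14h_k^2+b_0^2y_{k+1}^2$ as well as $2y_ky_{k+1}\leq y_k^2+y_{k+1}^2$. The result is
\begin{equation}
Q_k-Q_{k+1}\geq\Big(\frac\kappa4-b_0^2-\frac{b_1}2-\mathrm O(1/k)\Big)\big(y_k^2+y_{k+1}^2\big)\ .
\end{equation}
By (\ref{curv}) there is $k_0\geq2$ such that for $k\geq k_0$ the right-hand side is non-negative and $W_k\geq\frac14\kappa y_k^2$. Since $Q_k\to0$, we conclude that $Q_k\geq0$ for $k\geq k_0$. With the Cauchy--Schwarz inequality for $c_k$ this yields
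\begin{equation}
\label{convex}
(k-1)\sqrt{a_{k-1}^+\,a_{k+1}^-}\ \geq\ \frac k2\,(a_k^++a_k^-)\ \geq\ k\sqrt{a_k^+\,a_k^-}\ .
\end{equation}

Suppose that $a_k^+>0$ for some $k\geq k_0$. Then $a_{k+1}^->0$ by (\ref{convex}), and $a_{k+1}^+>0$ because $W_{k+1}\geq0$. By induction the ratios $q_l:=a_l^-/a_{l-1}^+$ are defined and positive for all $l>k$. According to (\ref{convex}) they satisfy $q_{l+1}\geq\big(\frac l{l-1}\big)^2q_l$, so that $q_l\to\infty$. But $W_l\geq0$ implies $a_l^+\geq\frac12q_l\,a_{l-1}^+$, which is incompatible with $a_l^+\to0$. Therefore $a_k^+=0$ for all $k\geq k_0$. Then $W_k\leq0$, and hence $F_k=0$. This proves (A1).

\section{Generic properties of hyperbolic energy shells}
\label{appB}

In this appendix we prove statement (II). The data $(g,\varphi,A)$ that satisfy (i) and (ii) form an open set in the $C^\infty$-topology, and hence a Baire space. By structural stability all periodic and homoclinic orbits can be continued throughout a neighbourhood of any given data. We parametrize orbits by the arc length of $g_E$ and use two elementary remarks. First, no orbit is its own reverse, since $x(\ell_0-\ell)=x(\ell)$ would make the velocity vanish at $\ell_0/2$. Second, the projections to $M$ of finitely many orbits have only countably many crossings with non-parallel tangents, since such crossings are isolated in terms of the curve parameters.

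We begin with the actions. $S_\gamma$ is the $g_E$-length of $\gamma$ plus $\oint_\gamma A$, and it is stationary with respect to variations of the curve. Under $g\mapsto\rme^{2\delta\omega}g$ and $A\mapsto A+\delta A$, at fixed $\varphi$, its first variation is therefore
\begin{equation}
\delta S_\gamma=\oint_\gamma\big(\delta\omega+\delta A(v)\big)\,\rmd\ell\ .
\end{equation}
Consider a finite sum $\sum_in_iS_{\gamma_i}$ over distinct orbits, with integers $n_i$ and $n_1\neq0$. Choose $(x,v)\in\gamma_1$ such that $x$ is not one of the crossings just mentioned. At most one further arc of these orbits passes through $x$, and it has velocity $-v$. Let $n'$ be its coefficient, with $n'=0$ if there is no such arc. If $A=0$ there is none, because the reverse of $\gamma_1$ is not counted. Take $\delta\omega$, or $\delta A$ parallel to $v$, concentrated in a small ball around $x$. To leading order in the radius the variation of the sum is a non-zero multiple of $n_1+n'$, or of $n_1-n'$, respectively. These do not both vanish, and for $A=0$ the variation $\delta\omega$ suffices. Thus, locally, each rational relation only holds on a closed and nowhere dense set. There are countably many relations, and countably many neighbourhoods cover the space of data. Hence the actions are independent on a residual set.

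For mixing we follow Brin's method \cite{Bri}, but we have to stay within the class of Dirac-Hamiltonians. Fix a point $\theta_0$ on a periodic orbit $\gamma_0$, and three further, distinct orbits $\Gamma_1,\Gamma_2,\Gamma_3$ that are homoclinic to $\gamma_0$. Take the spin transport along a long piece of $\Gamma_i$ that begins and ends near $\theta_0$, and multiply it at both ends by the appropriate inverse powers of the transport around $\gamma_0$. As the piece grows, this converges exponentially fast to a rotation $R_i\in\mathrm{SO}(3)$ \cite[section 2.1]{Lef}. The convergence is locally uniform in the data, so that $R_i$ depends continuously on them. If $F\not\equiv0$ is a conserved quantity of degree $j\geq1$, the spherical harmonic $F(\theta_0,\cdot)$ is non-zero and invariant under all $R_i$ \cite[section 2.2]{Lef}. By (\ref{crit}), $Y^t$ is therefore mixing whenever $R_1,R_2,R_3$ generate a dense subgroup.

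Every proper closed subgroup of SO(3) is contained in a conjugate of O(2), of the octahedral group or of the icosahedral group. The triples that do not generate a dense subgroup thus form a compact set $\mathcal N\subset\mathrm{SO}(3)^3$, which is a union of smooth images of manifolds of dimensions five, three and three. The condition $(R_1,R_2,R_3)\notin\mathcal N$ is hence open. It remains to show that it can be met after an arbitrarily small perturbation.

The union $\Gamma$ of $\gamma_0$ and the $\Gamma_i$ is compact. The reversal $\iota(x,v)=(x,-v)$ cannot map all of $\Gamma_i$ into $\Gamma$. Otherwise it would also map $\gamma_0$ into $\Gamma$. A continuous curve in $\Gamma$ stays on one orbit, so the reverse of $\gamma_0$ would be a periodic orbit in $\Gamma$, i.e., $\gamma_0$ itself. Thus $\iota\theta\notin\Gamma$ on an open piece of $\Gamma_i$. Avoiding countably many crossings, we find a point of $M$ over which $\Gamma$ has exactly one point, and this point lies on $\Gamma_i$. Since the $\Gamma_i$ only accumulate at $\gamma_0$, the part of $\Gamma$ over a small neighbourhood $O_i$ of that point is a short arc of $\Gamma_i$.

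We now keep $g_E$ and $A$ fixed and vary $f$ inside the $O_i$. For $m>0$ this is a variation of the Dirac data, because (\ref{diracf}) is solved by
\begin{equation}
\varphi=E+m\coth f\ ,\qquad g=g_E/p^2\ ,\qquad f<0\ .
\end{equation}
By (\ref{normal}) the trajectories do not change, and a variation in $O_i$ only affects $R_i$. To first order it multiplies $R_i$ by a rotation with rotation vector
\begin{equation}
\label{var}
\int R(\ell)\,(\nabla\delta f\times v)\,\rmd\ell\ .
\end{equation}
Here the integral runs over the arc, and $R(\ell)\in\mathrm{SO}(3)$ is the factor of $R_i$ that comes after the point with parameter $\ell$. Let $\delta f$ vanish on the arc, and let its gradient there be a unit normal field times a narrow non-negative bump. Two orthogonal choices of the normal field make the vectors (\ref{var}) linearly independent. In this way we obtain a six-parameter family of data for which the map to $(R_1,R_2,R_3)$ is an immersion at the origin. As $\mathcal N$ has dimension at most five, there are arbitrarily small parameter values with $(R_1,R_2,R_3)\notin\mathcal N$. The vector potential was not changed, so the argument also applies within the class $A=0$.

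\end{document}
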